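\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill\qedsymbol\par\medskip}

\title{Maximal real algebraic hypersurfaces in $\RP^4$ with many connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Harnack's theorem \cite{Har} gives the largest number of components of a real plane curve of given degree, and Hilbert's sixteenth problem asks what the extremal curves look like. In higher dimension, the role of Harnack's bound is played by the following inequality. All homology groups have coefficients in $\Z_2$. We write $b_i$ for the Betti numbers, $b$ for their sum, and $\R A$, $\C A$ for the real and complex parts of a real variety $A$.

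\begin{thm}
\textbf{(Smith-Thom inequality, see \cite{Bre})} Every real algebraic variety $A$ satisfies $b(\R A)\leq b(\C A)$. Equality holds if and only if every class of $H^*(\C A)$ extends to the equivariant cohomology of the complex conjugation.
\end{thm}

\begin{defin}
The variety $A$ is \textit{maximal} if $b(\R A)=b(\C A)$.
\end{defin}

A non-singular hypersurface $X$ of degree $m$ in $\RP^4$ has $b(\C X)=m^4-5m^3+10m^2-10m+8$. If $X$ is maximal, Poincar\'e duality shows that all the Betti numbers of $\R X$ are determined by its number of components. For hypersurfaces produced by primitive combinatorial patchworking, this number is prescribed by Hodge theory.

\begin{thm}\label{RS}
\textbf{(Renaudineau-Shaw, \cite{RS})} A maximal primitive hypersurface $X$ of degree $m$ in $\RP^4$ satisfies $b_0(\R X)=h^{3,0}(\C X)+1=\binom{m-1}{4}+1$.
\end{thm}

A related coincidence was pointed out by E. Brugall\'e \cite{Bru}: many known maximal varieties have real Euler characteristic equal to their signature. When $m$ is even, the double covering $Y$ of $\CP^4$ branched along $\C X$ has two real structures lifting the conjugation, and one of them is maximal if $X$ is. Following \cite{Dem}, we say that $X$ is \textit{of type} $\chi=\sigma$ if this real structure satisfies $\chi(\R Y)=\sigma(Y)$.

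One would like to know how far maximal hypersurfaces can depart from these values. A. Demory \cite{Dem} proved the maximality of two families in $\RP^4$ due to I. Itenberg and O. Viro, and modified them in two ways. The first modification changes $\chi(\R Y)$ by a term of order $m^4$, but keeps the Betti numbers of Theorem \ref{RS}. The second one adds about $m^3/24$ components. Thus all four families have $b_0\sim m^4/24$, and we know of no earlier maximal family in $\RP^4$ with a different leading term. Larger leading terms were obtained by F. Bihan \cite{Bih} and C. Arnal \cite{Arn}. However, their constructions, like those of \cite{IV}, control the Betti numbers only up to terms of lower order, and do not establish maximality.

We prove that the Betti numbers of maximal hypersurfaces in $\RP^4$ can differ from the Hodge numbers already in the leading term, and that this term varies continuously.

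\begin{thm}\label{main}
Let $c$ be a real number such that $\frac1{24}\leq c\leq\frac1{16}$. There exists a family $(X_m)$, indexed by the even integers $m\geq6$, of non-singular maximal real algebraic hypersurfaces of degree $m$ in $\RP^4$ such that
$$b_0(\R X_m)=c\,m^4+O(m^3)\qquad\text{and}\qquad b_1(\R X_m)=\left(\tfrac12-c\right)m^4+O(m^3).$$
All these hypersurfaces are of type $\chi=\sigma$.
\end{thm}

The excess of $b_0$ over $h^{3,0}$ reaches $m^4/48+O(m^3)$, one order more than in \cite[Theorem~1.3]{Dem}. In that theorem the additional components come with a change of $\chi(\R Y)$. Theorem \ref{main} shows that the two phenomena need not occur together.

Our hypersurfaces have equations $g^2-\epsilon K=0$. Doubled hypersurfaces of this kind were used by Viro \cite{Vir79} for surfaces and by Bihan \cite{Bih} in all dimensions. We take for $\{g=0\}$ a modified Itenberg-Viro $3$-manifold, and we place the surface $\{g=K=0\}$ very close to one of its hyperplane sections. The maximality of the doubled $3$-manifold then reduces to that of a surface, which can be checked by counting components. The surface is built by Harnack's small perturbation method, in the spirit of \cite{Ite}. The additional components come from a change of signs on a zone in the sense of B. Haas \cite{Haa}, very similar to the one in \cite[Section~8]{Dem}.

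The result is limited in two respects. We do not determine the largest possible value of $c$. We also do not construct maximal hypersurfaces in $\RP^n$ for $n\geq5$, so the higher-dimensional question raised in \cite{Dem} is not answered here.

Section \ref{patch} collects the results on patchworking that we use. Section \ref{prelim} contains two general tools, chains and doubling. The construction is carried out in Section \ref{constr}. We prove maximality in Section \ref{maxim} and count the components in Section \ref{count}.

\section{Combinatorial patchworking and the Itenberg-Viro $3$-manifolds}\label{patch}

We identify the monomials of degree $e$ in $n+1$ variables with the integer points of a simplex $\Delta^n_e$. A \textit{datum} on $\Delta_e^n$ is a convex primitive triangulation together with a sign distribution $\mu$ on its vertices. A function \textit{certifies} the triangulation if it is convex and its domains of linearity are the $n$-simplices. We use the following form of the patchworking theorem.

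\begin{thm}\label{viro}
\textbf{(\cite{Vir}, \cite[Chapter~11]{GKZ})} For every datum there is a function $\nu_0$ on its vertices with the following property. If $\nu$ certifies the triangulation, then the polynomial $\sum_v\mu(v)\exp(-\nu_0(v)-\nu(v))x^v$ defines a non-singular hypersurface transverse to the coordinate subspaces. A homeomorphism respecting the orthants and the coordinate subspaces takes its real part to the patchworked piecewise-linear hypersurface.
\end{thm}

These polynomials are called \textit{T-polynomials}. The components of the complement of the real hypersurface correspond to the components of the union of those symmetric copies of simplices whose vertices all have the same sign. A surface defined by a T-polynomial satisfies $\chi=\sigma$ (see \cite{Ite}).

The coordinates in $\RP^4$ are denoted by $x_0,x_1,x_2,y,z$. Let $R$ be the facet of $\Delta^4_e$ spanned by the monomials without $z$, and let $T$ be the face of $R$ spanned by the monomials without $x_0$. Put $v_j=x_1^jy^{e-j}$ for odd $j$, and $v_j=x_2^jy^{e-j}$ for even $j$.

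\begin{defin}
A datum on $\Delta^4_e$ is \textit{standard} if it satisfies the following conditions.
\begin{itemize}
\item The pyramid with base $R$ and apex $x_0^{e-1}z$ is a union of simplices.
\item The segments $[x_1^jy^{e-j},x_2^jy^{e-j}]$ and $[v_j,v_{j+1}]$ are unions of edges. This determines the triangulation of $T$.
\item The sign of a point of $T$ depends only on its parity.
\end{itemize}
\end{defin}

The next statement is what we need from \cite{Dem}. The assertions about standard data are read from the definition of the Itenberg-Viro data in \cite[Section~4.1]{Dem}, after renaming the variables.

\begin{thm}\label{demory}
\textbf{(\cite[Propositions~4.1 and 4.2, Remark~4.1]{Dem})} For even $e\geq4$, the even Itenberg-Viro datum on $\Delta^4_e$ is standard and produces a maximal hypersurface. For odd $e\geq3$, the odd Itenberg-Viro datum on $\Delta^4_{e+1}$ produces a maximal hypersurface, and its restriction to the monomials divisible by $z$ is a standard datum on $\Delta^4_e$. In both cases, the triangulation of $R$ can be replaced by any convex primitive triangulation with the same restriction to $T$, and every function certifying it extends to a function certifying the resulting triangulation of $\Delta^4_e$.
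\end{thm}

\begin{prop}\label{G}
Let $e\geq3$. In the standard datum of Theorem \ref{demory}, replace the datum on $R$ by any datum with the same restriction to $T$. Let $G$ be the hypersurface defined by a corresponding T-polynomial $g$, and let $W=G\cap\{z=0\}$. Then $G$ is maximal, and $\R W\setminus\{x_0=0\}$ is contained in an open $3$-ball of $\R G$.
\end{prop}

\begin{pf}
In the chart $x_0=1$, the truncation of $g$ to the pyramid is $\alpha z+f(1,x_1,x_2,y)$, where $\alpha\neq0$ and $f=g|_{z=0}$. Its real zero set is a graph over $\R^3$. Hence the part of the patchwork inside the union of the symmetric copies of the pyramid is an open $3$-ball, and this ball contains $\R W\setminus\{x_0=0\}$. Its complement does not depend on the replacement, so neither do the Betti numbers of $\R G$. This settles the case of even $e$. For odd $e$, it remains to treat the unmodified datum.

Let $zg+r$ be a generic T-polynomial for the odd Itenberg-Viro datum, with $r$ independent of $z$. For $0<\epsilon\leq1$, the polynomial $zg+\epsilon r$ is a T-polynomial for the same datum, so it defines a maximal hypersurface $A_\epsilon$. After rescaling $z$, this is a real smoothing of $A_0=\{zf+r=0\}$. The only singular point of $A_0$ is an ordinary point of multiplicity $e$. Its Milnor fibre $M\subset\C A_\epsilon$ is equivariantly homotopy equivalent to $\C G\setminus\C W$, and has the homology of a wedge of $(e-1)^4$ spheres of dimension $3$.

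The variety $\C A_0$ is obtained from the blow-up $\widetilde P$ of $\CP^3$ along $\{f=r=0\}$ by contracting the strict transform $\widetilde W\cong\C W$. We have $H^3(\widetilde W)=0$. The map $H^4(\widetilde P)=\Z_2^2\to H^4(\widetilde W)$ is onto, because an exceptional line meets $\widetilde W$ once. Thus $H^4(\C A_\epsilon,M)=H^4(\C A_0)=\Z_2$. In the exact sequence
$$H^3(\C A_\epsilon)\to H^3(M)\to H^4(\C A_\epsilon,M)\to H^4(\C A_\epsilon)\to0,$$
the third arrow is therefore an isomorphism. So every class of $H^*(M)$ comes from $\C A_\epsilon$ and has an equivariant extension. It follows that
$$b(\R G,\R W)=b(\R G\setminus\R W)=(e-1)^4+1=b(\C G)+b(\C W)-6.$$
On the other hand, $b(\R G,\R W)=b(\R G)+b(\R W)-2s$, where $s$ is the rank of $H_*(\R W)\to H_*(\R G)$. As $e$ is odd, $H_i(\R W)\to H_i(\RP^4)$ is non-zero for $i=0,1,2$, so $s\geq3$. The Smith-Thom inequality for $G$ and $W$ now forces $G$ to be maximal.
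\end{pf}

\section{Preliminaries: chains and doubled hypersurfaces}\label{prelim}

\subsection{Chains}

Let $N$ be a non-singular real projective variety, and let $z$ be a coordinate such that $\{z=0\}$ is transverse to $N$. Put $V=N\cap\{z=0\}$. We write the points of a tubular neighbourhood of $\R V$ in $\R N$ as pairs $(p,z)$ with $p\in\R V$. Let $u_0,\dots,u_k$ be real forms in the other coordinates, with $\deg u_j=j$ and $u_0>0$. Their \textit{chain} is the form
$$U_t=\sum_{j=0}^kt^{j(j+1)/2}\,u_j\,z^{k-j},\qquad t>0.$$

\begin{defin}
Let $1\leq j\leq k-1$. A \textit{well} of $u_j$ is a component $\Omega$ of $\R V\setminus\{u_j=0\}$ with non-empty boundary, whose closure lies in an affine chart and in the set $\{u_{j-1}u_{j+1}>0\}$. Given a constant $C$, the \textit{box} of $\Omega$ is the set of points $(p,z)$ of this chart such that $p\in\overline\Omega$, $t^{j+1}/C\leq|z|\leq Ct^j$, and the sign of $z$ is opposite to that of $u_{j-1}u_j$ on $\Omega$.
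\end{defin}

\begin{lem}\label{chain}
Let $C$ be large, and let $t$ be small in terms of $C$.
\begin{enumerate}
\item We have $U_t/z^k>0$ outside any prescribed neighbourhood of $\R V$.
\item Over a prescribed compact subset of $\R V$ on which no $u_j$ vanishes, the zero set of $U_t$ consists of $k$ disjoint sheets $z\sim-t^ju_j/u_{j-1}$, across which $U_t$ changes sign.
\item The form $U_t$ does not vanish on the boundary of the box of a well of $u_j$. The interior of the box contains a component of $\R N\setminus\{U_t=0\}$ on which $U_t$ has the sign of $u_jz^{k-j}$. Distinct boxes have disjoint interiors.
\item Suppose that $V$ is a surface, that the real curves $\{u_j=0\}$ on it are non-singular, and that consecutive ones are transverse. Let $n_j$ be the number of real points of $V\cap\{u_j=u_{j+1}=0\}$. Then $\R N\cap\{U_t=0\}$ is non-singular and its Euler characteristic is $k\chi(\R V)-\sum_{j=1}^{k-1}n_j$.
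\end{enumerate}
\end{lem}

\begin{pf}
The first assertion holds because $U_t$ tends to $u_0z^k$. After the substitution $z=t^j\zeta$ and division by a monomial in $t$ and $\zeta$, the equation $U_t=0$ tends to $u_{j-1}\zeta+u_j=0$. Between these scales, a single term of $U_t$ dominates wherever the $u_j$ do not vanish. This gives the second assertion.

For $t^{j+1}/C\leq|z|\leq Ct^j$, we have
\begin{equation}\label{neck}
\frac{U_t}{t^{j(j+1)/2}z^{k-j}}=u_j(p)+\frac z{t^j}\big(u_{j-1}(p)+O(t)\big)+\frac{t^{j+1}}z\big(u_{j+1}(p)+O(t)\big).
\end{equation}
In the box of a well $\Omega$, the last two terms have the sign opposite to that of $u_j$ on $\Omega$. They determine the sign of the sum over $\partial\Omega$, where $u_j=0$. They also determine it at both ends of the range of $z$, as soon as $C>\max_{\overline\Omega}|u_j/u_{j\pm1}|$. Over a fixed point of $\Omega$, at $|z|=t^{j+1/2}$, the first term dominates. This produces the required component.

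Boxes whose indices differ by at least $2$ have disjoint ranges of $z$. Suppose that a well $\Omega$ of $u_j$ meets a well $\Omega'$ of $u_{j+1}$. As $u_{j+1}$ does not vanish on $\Omega$, we get $\Omega\subset\Omega'$. This is impossible, since $u_j$ vanishes on $\partial\Omega$ and nowhere on $\overline{\Omega'}$. The third assertion follows.

For the last one, measure $|z|$ with a fixed metric and cut the zero set at the levels $|z|=t^j/C$ and $|z|=Ct^j$, omitting the level $t^k/C$. There are no zeros with $|z|>Ct$. The surface $u_{j-1}\zeta+u_j=0$, where $\zeta$ ranges over a projective line, is the blow-up of $\R V$ at the common zeros of $u_{j-1}$ and $u_j$. The piece at scale $t^j$ is obtained from it by removing tubular neighbourhoods of curves. For $Ct^{j+1}\leq|z|\leq t^j/C$, the right-hand side of (\ref{neck}) is $C^1$-close to $u_j$ as a function of $p$, so the corresponding piece is a union of annuli. All the pieces are glued along circles, and the formula follows.
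\end{pf}

\subsection{Doubled hypersurfaces}

Let $h$ and $\omega$ denote the pull-backs of the generators of $H^2(\CP^n)$ and $H^1(\RP^n)$. The following observation goes back to V. Kharlamov \cite{Kha}.

\begin{lem}\label{kharl}
Let $A$ be a maximal projective variety with a real morphism to a projective space. If $h^k\neq0$ on $\C A$, then $\omega^k\neq0$ on $\R A$.
\end{lem}

\begin{pf}
The equivariant cohomology of $\R A$ is a polynomial ring $H^*(\R A)[\upsilon]$. The equivariant cohomology of $\C A$ injects into it, since $A$ is maximal. The equivariant Euler class of $\mathcal O(1)$ lifts $h$ and restricts to $\omega(\upsilon+\omega)$.
\end{pf}

By the Lefschetz theorem, $h\neq0$ on a complete intersection surface. Hence the real part of a maximal one contains a loop on which $\omega$ is non-zero.

\begin{prop}\label{double}
Let $G=\{g=0\}$ be a non-singular maximal hypersurface of degree $e$ in $\RP^4$, and let $K$ be a real form of degree $2e$. Suppose that
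\begin{itemize}
\item $W=G\cap\{z=0\}$ and $Z=G\cap\{K=0\}$ are non-singular maximal surfaces;
\item the map $H_*(\R W)\to H_*(\R G)$ has rank at most $3$;
\item $K>0$ on $\R G$ outside a tubular neighbourhood of $\R W$.
\end{itemize}
Then, for small $\epsilon>0$, the hypersurface $X=\{g^2-\epsilon K=0\}$ is non-singular and maximal. The surface $\R W$ lies in a single component $G^\circ$ of $\R G$, and
\begin{equation}\label{b0}
b_0(\R X)=2\big(b_0(\R G)-1\big)+b_0\big(G^\circ\cap\{K>0\}\big).
\end{equation}
If moreover $\chi(\R Z)=\sigma(\C Z)$, then $X$ is of type $\chi=\sigma$.
\end{prop}

\begin{pf}
Put $G_\pm=\R G\cap\{\pm K\geq0\}$. The equations $g=\sqrt\epsilon\,w$ and $w^2=K$, with $w$ of weight $e$, present $X$ as a small deformation of the double covering of $G$ branched along $Z$. Hence $X$ is non-singular, $\R X$ is a double covering of $G_+$ folded along its boundary, and $\{g^2\leq\epsilon K\}$ is a thickening of $G_+$ which retracts onto it. Also $\chi(\C X)=2\chi(\C G)-\chi(\C Z)$, that is,
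\begin{equation}\label{complex}
b(\C X)=2b(\C G)+b(\C Z)-8.
\end{equation}

Suppose that a hypersurface $\Sigma$ divides a closed manifold $M$ into two parts $A$ and $B$. Let $I_A$ and $I_B$ be the images of their homology groups in $H_*(M)$. By duality, $I_A=I_B^\perp$ and $b(A)=b(M,B)=b(M)+b(B)-2\dim I_B$. The Mayer-Vietoris sequence gives $b(\Sigma)=b(A)+b(B)+b(M)-2\dim(I_A+I_B)$. Therefore
\begin{equation}\label{MV}
b(\Sigma)=2b(A)-2b(M)+2\dim I_B+2\dim(I_A\cap I_B).
\end{equation}

Let $L$ be the image of $H_*(\R W)$ in $H_*(\R G)$. It contains the class of a point, the class $\lambda$ of a loop with $\omega(\lambda)=1$, and the class $[\R W]$, which is dual to $\omega$ and so is non-zero. These three classes form a basis of $L$. In particular, $\R W$ lies in one component of $\R G$.

Let $I_\pm$ be the image of $H_*(G_\pm)$ in $H_*(\R G)$. As $G_-$ lies in a tubular neighbourhood of $\R W$, we have $I_-\subset L$. The surface $\R Z$ also contains a loop on which $\omega$ is non-zero, and the class of this loop can only be $\lambda$. Thus the point class and $\lambda$ belong to $I_+\cap I_-$. Since $\lambda\cdot[\R W]=1$ and $I_-=I_+^\perp$, the class $[\R W]$ is not in $I_-$. Hence $I_-$ has dimension $2$ and is contained in $I_+$. By (\ref{MV}),
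$$b(\R Z)=2b(G_+)-2b(\R G)+8.$$
The class dual to $\omega^2$ is $\omega\frown[\R W]$. It lies in $L$ and has dimension $1$, so it lies in $I_-=I_+^\perp$. Hence $\omega^2$ vanishes on $G_+$, and the image of $H_*(G_+)$ in $H_*(\RP^4)$ is $H_0\oplus H_1$. Applying (\ref{MV}) to $A=\{g^2\leq\epsilon K\}\subset\RP^4$, we obtain
$$b(\R X)=2b(G_+)-10+6+4=2b(\R G)+b(\R Z)-8.$$
By (\ref{complex}), the hypersurface $X$ is maximal.

A component of $\R G$ other than $G^\circ$ lies in the chart $z\neq0$ and in $\{K>0\}$, so it is covered by two components of $\R X$. A component of $G_+\cap G^\circ$ has non-empty boundary, so it is covered by one. This proves (\ref{b0}).

Finally, let $Y$ be the double covering of $\CP^4$ branched along $\C X$. Over $\Z$, the fourth power of the hyperplane class of $Y$ has degree $2$, so $h^2\neq0$. By Lemma \ref{kharl}, the maximal real structure on $Y$ is the one lying over $\{g^2\geq\epsilon K\}$. Its Euler characteristic is $2-2\chi(G_+)=2-\chi(\R Z)$. With $m=2e$, we have $\sigma(\C Z)=\frac{10}3e^2(1-e^2)$, and therefore $2-\sigma(\C Z)=\frac1{24}(5m^4-20m^2+48)=\sigma(Y)$.
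\end{pf}

\section{The construction}\label{constr}

From now on, $e\geq3$ is an integer and $m=2e$. We put $\gamma(j)=\frac{(j-1)(j-2)}2$.

\subsection{Plane curves}\label{plane}

The \textit{axes} of $\RP^2$ are the three lines $x_i=0$.

\begin{defin}
An axis $D$ is a \textit{base} of a non-singular real curve of degree $j$ if the following conditions hold.
\begin{itemize}
\item The curve meets $D$ in $j$ distinct real points, all lying in one of the two open segments into which the other axes divide $D$.
\item Each of the $j-1$ intervals between consecutive points bounds, together with an arc of the curve, a closed disk called a \textit{bigon}. The bigon meets $D$ only in this interval, meets the curve only in this arc, and is disjoint from the other axes.
\end{itemize}
\end{defin}

A sign distribution on a set of integer points of the plane is a \textit{Harnack distribution} if it depends only on the parity and exactly one of the four parities has a sign different from the others. The same then holds in each quadrant, and each parity is the exceptional one in exactly one quadrant.

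\begin{lem}\label{curves}
\begin{enumerate}
\item A curve of degree $j\geq1$ defined by a T-polynomial with Harnack signs has the three axes as bases. It has $\gamma(j)$ empty ovals bounding closed disks disjoint from the axes.
\item For every even $l\geq2$, there is a non-singular curve $\{q_l=0\}$ of degree $l$ with $q_l(1,0,0)>0$, which has $x_1=0$ and $x_2=0$ as bases, and whose complement has $\gamma(l)$ components with closures disjoint from $\{x_1x_2=0\}$. Let $P_l$ be the number of these components on which $q_l>0$. One can achieve $P_l=\frac18l^2+O(l)$ and, for $l\geq8$, one can also achieve $P_l=\frac38l^2+O(l)$.
\end{enumerate}
\end{lem}

\begin{pf}
Adjacent vertices of a primitive triangulation have different parities. Suppose that the signs on the star of a vertex $v$ form a Harnack distribution. In one quadrant, the sign of $v$ is then opposite to the signs of all its neighbours. If $v$ is an interior point, it is surrounded by an empty oval in this open quadrant. If $v$ lies in the interior of a side, it is surrounded by a bigon. This proves the first assertion.

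For the second one, index the monomials by the exponents of $x_1$ and $x_2$. Give the sign $+$ to the points of parity $(0,0)$, called even, and the sign $-$ to the others. Even points have the same sign in all quadrants. So the disk surrounding an interior point is positive exactly when this point is even, and $P_l=\frac18l^2+O(l)$.

For $l\geq8$, let $S$ be the triangle with vertices $s_1=(l-1,1)$, $s_2=(1,l-1)$ and $s_0=(3,2)$. Its sides $[s_0,s_1]$ and $[s_0,s_2]$ are primitive, and its area is $\frac12(l-2)(l-5)$. The triangle $S$ is a cell of a convex subdivision of $\Delta_l^2$, which we refine into a convex primitive triangulation. Keep the signs outside $S$. In $S$, give the sign $+$ to the points of parity $(0,1)$ and the sign $-$ to the others. The two rules agree at $s_0,s_1,s_2$. Hence every interior point other than $s_0$ is still surrounded by an empty oval, and the axes $x_1=0$ and $x_2=0$ are still bases. The disk surrounding an interior point of $S$ is now positive exactly when this point is not even. This gives $\frac38l^2+O(l)$ positive disks.

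One more component is needed. Consider the negative component which contains the copy of $s_0$ in the quadrant $x_1>0$, $x_2<0$. In this quadrant, the points $s_1$, $s_2$ and all the neighbours of $s_0$ outside $S$ are positive. So the component contains only vertices of $S$ there. It crosses the line $x_0=0$ at even points lying between $s_1$ and $s_2$. In the opposite quadrant, all the neighbours of these points are positive. The component therefore contains no vertex on $\{x_1x_2=0\}$, and its closure is disjoint from these axes.
\end{pf}

We fix such a polynomial $q_l$ for every even $l$ with $2\leq l\leq2e$. The choice between the two variants is made in Section \ref{count}.

\subsection{The surface $W$ and the $3$-manifold $G$}\label{surface}

Slice $R$ into the triangles formed by the monomials of degree $j$ in $x_0,x_1,x_2$, for $0\leq j\leq e$. Each slice has one side in $T$, and the standard datum prescribes the signs of two of its four parities. We extend these signs to a Harnack distribution, and we choose a convex primitive triangulation of the slice. Let $p_j(x_0,x_1,x_2)$ be a T-polynomial for these data. After changing all the signs if necessary, we have $p_0>0$. Put
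$$a_j=\delta^jp_j(x_0,x_1/\delta,x_2)\quad(j\text{ odd}),\qquad a_j=\delta^jp_j(x_0,x_1,x_2/\delta)\quad(j\text{ even}),$$
$$u_l=q_l(x_0/\eta,x_1,x_2)\quad(l\text{ even},\ 2\leq l\leq 2e),\qquad f=\sum_{j=0}^e\tau^{j(j+1)/2}a_j\,y^{e-j}.$$
The positive parameters $\eta$, $\delta$, $\tau$ are chosen in this order, each one sufficiently small. Let $W=\{f=0\}\subset\RP^3$.

The weights given by $\tau$ cut $R$ along the slices. Those given by $\delta$ cut the slab between two consecutive slices into three parts: a cone over each of the two slices, with apex the point $v_j$ of the other one, and a join of two sides. The weights of the $p_j$ refine this subdivision into a primitive triangulation, whose restriction to $T$ is the standard one. Let $\nu_0$ be the function of Theorem \ref{viro} for the resulting datum on $\Delta^4_e$. We choose the $p_j$ at the outset so that their weights still certify the triangulations of the slices after subtracting $\nu_0$. By the last assertion of Theorem \ref{demory}, we then have $f=g|_{z=0}$ for a T-polynomial $g$. Proposition \ref{G} applies to $G=\{g=0\}$.

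Choose a set $B=\{|x_1|,|x_2|\leq\mathrm{const}\cdot|x_0|\}\subset\RP^2$ whose interior contains the disks of all the curves $\{p_j=0\}$, and the bigons of $\{p_e=0\}$ along $x_1=0$ and $x_2=0$. For $\delta\leq1$, it also contains the corresponding disks and bigons of the curves $\{a_j=0\}$. As $\eta$ is small, we have
\begin{equation}\label{positive}
u_l>0\text{ on }B\text{ for every even }l.
\end{equation}

Let $u$ be $x_0$ or one of the $u_l$, and let $1\leq j\leq e-1$. A \textit{$j$-cell} of $u$ is a component of $\RP^2\setminus\{a_ju=0\}$ whose boundary contains arcs of both curves, and whose closure lies in an affine chart and in $\{a_{j-1}a_{j+1}>0\}$.

\begin{lem}\label{cells}
For $1\leq j\leq e$ and even $l$, the curves $\{a_j=0\}$ and $\{u_l=0\}$ meet in $jl$ distinct real points, none of which lies on $\{x_1x_2=0\}$. For $j\leq e-1$, the following holds.
\begin{itemize}
\item The $\gamma(j)$ disks of $\{a_j=0\}$ are wells of $a_j$.
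\item The form $x_0$ has $j-1$ distinct $j$-cells.
\item The form $u_l$ has $jl-1$ distinct $j$-cells, and it is positive on $\frac12jl+O(j+l)$ of them.
\end{itemize}
\end{lem}

\begin{pf}
We treat odd $j$. For even $j$, exchange $x_1$ and $x_2$. We work in the chart $x_2=1$. As $\delta$ tends to $0$, the product $a_{j-1}a_{j+1}$ tends to a positive constant on compact subsets of this chart, because $v_{j-1}$ and $v_{j+1}$ have the same sign. Every region considered below lies in a compact subset independent of $\delta$. In particular, the disks of $\{a_j=0\}$ are wells, and its bigons along $x_0=0$ are $j$-cells of $x_0$.

In the coordinates $(x_0,\xi)$, where $\xi=x_1/\delta$, the curve $\{a_j=0\}$ is the fixed curve $\{p_j=0\}$. It crosses a thin vertical strip around $x_0=0$ in $j$ disjoint arcs, on which $\xi\neq0$. On compact sets, the curve $\{u_l=0\}$ tends smoothly to $l$ vertical lines. They lie in this strip because $\eta$ is small. This gives the $jl$ intersection points and $(j-1)(l-1)$ rectangles. The sign of $u_l$ on the rectangles alternates from one column to the next.

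Each of the $j-1$ bigons of $\{p_j=0\}$ along $x_0=0$, shortened or extended up to the outermost vertical line on its side, gives another cell. Over a compact set of values of $x_0$, the zeros of $a_j$ satisfy $x_1=O(\delta)$. So they approach a bigon of $\{u_l=0\}$ along $x_1=0$ only near its straight side, where they form the $j$ arcs above. Each of these $l-1$ bigons, shortened or extended up to the outermost arc on its side, also gives a cell. The total is $(j-1)(l-1)+(j-1)+(l-1)=jl-1$.
\end{pf}

The form $f$ is a chain with $N=\RP^3$, the variable $y$ playing the role of $z$. We draw three conclusions from Lemma \ref{chain} and its proof.

\begin{itemize}
\item The wells of the $a_j$ give $\pi=\sum_{j=1}^{e-1}\gamma(j)=\binom{e-1}3$ components of $\R W$, which we call \textit{small}. They lie over $B$ and are disjoint from $\{y=0\}$.
\item Let $A=W\cap\{y=0\}=\{a_e=0\}$. Over each of the $\gamma(e)$ closed disks of $A$, the form $a_{e-1}$ does not vanish, and the surface has a sheet $y\sim-\tau^ea_e/a_{e-1}$. So the corresponding oval of $A$ bounds a disk in $\R W$, called its \textit{cap}. The cap lies over $B$, and its interior is disjoint from $\{y=0\}$.
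\item Define the box of a $j$-cell of $u$ in the same way as for a well. By (\ref{neck}), the form $f$ changes sign in this box, and it can vanish on the boundary only where $u=0$. Hence the box contains a component of $\R W\setminus\{u=0\}$. We choose one that contains the $j$-th sheet near a boundary arc on which $u=0$, so that its boundary is non-empty. Its closure is disjoint from $\{y=0\}$. As for wells, distinct cells of $u$ have boxes with disjoint interiors.
\end{itemize}

\begin{prop}\label{W}
The surface $W$ is maximal, and $H_*(\R W)\to H_*(\R G)$ has rank at most $3$.
\end{prop}

\begin{pf}
We have $\pi=p_g(W)$ and $\chi(\R W)=\sigma(\C W)$. Besides the small components, there is a component $W^\circ$ which meets $\{y=0\}$. Hence
$$b(\R W)=4b_0(\R W)-\chi(\R W)\geq4\big(p_g(W)+1\big)-\sigma(\C W)=b(\C W).$$
So $W$ is maximal and has no further component.

The curve $\Gamma=\R W\cap\{x_0=0\}$ misses the small components, so it lies in $W^\circ$. The cells of $x_0$ give $\sum_{j=1}^{e-1}(j-1)=\gamma(e)$ components of $W^\circ\setminus\Gamma$, and there is another component meeting $\{y=0\}$. Thus the kernel of $H_1(\Gamma)\to H_1(\R W)$ has dimension at least $\gamma(e)$. By Harnack's bound, $\Gamma$ has at most $\gamma(e)+1$ components. Therefore $H_*(\Gamma)\to H_*(\R W)$ has rank at most $2$. By duality, the image of $H_*(\R W\setminus\Gamma)$ has codimension at most $2$ in $H_*(\R W)$. By Proposition \ref{G}, this image is sent to the line of $H_*(\R G)$ spanned by a point.
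\end{pf}

\subsection{A sequence of curves on $W$}\label{rows}

We put $u_0=1$. The forms $u_l$ are already defined for even $l$, and we now define them for odd $l$.

The arcs of the bigons of $A$ along $x_1=0$ join into a single arc. Extend it slightly to an arc $J_1\subset\R A\cap B$ which is disjoint from $\{x_2=0\}$ and contains all $e$ zeros of $x_1$ in its interior. Define $J_2$ in the same way, exchanging $x_1$ and $x_2$. For small $\kappa>0$, put
$$c_i=\prod_{s=1}^i(x_1-s\kappa x_2)\quad(i\text{ odd}),\qquad c_i=\prod_{s=1}^i(x_2-s\kappa x_1)\quad(i\text{ even}).$$
The $ie$ zeros of $c_i$ on $A$ are simple. They all lie on $J_1$ if $i$ is odd and on $J_2$ if $i$ is even, and $c_{i-1}c_{i+1}>0$ on the same arc. So the $ie-1$ intervals between them are wells of $c_i$ on $A$. For odd $l<2e$ and small $\rho>0$, we define
$$u_l=\sum_{i=0}^l\rho^{i(i+1)/2}c_i\,y^{l-i}.$$
This is a chain with $N=W$ and $V=A$.

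The genus of a non-singular curve cut out on $W$ by a form of degree $l$ is
\begin{equation}\label{genus}
g_l=\tfrac12el(e+l-4)+1=e\gamma(l)+\sum_{j=1}^{e-1}(jl-1)=l\gamma(e)+\sum_{i=1}^{l-1}(ie-1).
\end{equation}

\begin{prop}\label{wells}
The forms $u_0,\dots,u_{2e}$ have the following properties on $W$.
\begin{enumerate}
\item None of them vanishes on a small component.
\item For $1\leq l<2e$, the curves $\{u_l=0\}$ and $\{u_{l+1}=0\}$ meet in $el(l+1)$ distinct real points.
\item For odd $l<2e$, the form $u_l$ has $g_l$ wells, on all of which $u_{l-1}>0$.
\item For even $l$ with $0<l<2e$, the form $u_l$ has $g_l$ wells. It is positive on $eP_l+\frac14e^2l+O(e^2)$ of them.
\end{enumerate}
\end{prop}

\begin{pf}
As $\rho$ tends to $0$, each form $u_l$ with odd $l$ tends to $y^l$. Together with (\ref{positive}), this gives the first assertion.

By Lemma \ref{cells}, a form $u_{l'}$ with even $l'$ has $el'$ simple real zeros on $A$. For small $\kappa$, no $c_i$ vanishes at these points. Near each of them, the curve $\{u_{l'}=0\}$ crosses the $l$ sheets of the chain $u_l$, for any odd $l$. This gives the second assertion.

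Let $l$ be odd. The wells of the $c_i$ give $\sum_{i=1}^{l-1}(ie-1)$ components of $\R W\setminus\{u_l=0\}$, close to $J_1\cup J_2$. Near each of the $\gamma(e)$ capped ovals of $A$, the curve $\{u_l=0\}$ consists of $l$ parallel circles, and it has no other point on the cap. These circles cut out $l-1$ annuli and a disk. By (\ref{genus}), we have found $g_l$ components. Their closures lie in the chart $x_0\neq0$, and $u_{l-1}$ and $u_{l+1}$ are positive on them by (\ref{positive}).

Let $l$ be even. The closures of the $\gamma(l)$ plane components given by Lemma \ref{curves} are disjoint from $\{x_1x_2=0\}$. For small $\delta$, no $a_j$ vanishes on them, so each is covered by $e$ sheets of $\R W$. The cells of $u_l$ give $\sum_{j=1}^{e-1}(jl-1)$ further components of $\R W\setminus\{u_l=0\}$. By (\ref{genus}), we have found $g_l$ components. Their closures are disjoint from $\{y=0\}$ and do not depend on $\rho$, so $u_{l-1}u_{l+1}>0$ on them for small $\rho$. By Lemma \ref{cells}, the number of positive ones is $eP_l+\sum_{j=1}^{e-1}\big(\frac12jl+O(j+l)\big)$.
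\end{pf}

The arguments above use only strict inequalities on compact sets and transversality. They remain valid after a small perturbation of the $u_l$, so we may assume that the curves $\{u_l=0\}$ on $W$ are non-singular.

\section{Maximality}\label{maxim}

We apply Lemma \ref{chain} a last time, with $N=G$ and $V=W$. For small $t>0$, let
$$K=\sum_{l=0}^{2e}t^{l(l+1)/2}u_l\,z^{2e-l},\qquad Z=G\cap\{K=0\}.$$
The real part of $Z$ is non-singular. Perturbing $K$ slightly, we make the complex part non-singular as well.

\begin{prop}\label{Z}
The surface $Z$ is maximal. It satisfies $\chi(\R Z)=\sigma(\C Z)$ and
$$b_0(\R Z)=2e\pi+\sum_{l=1}^{2e-1}g_l+1.$$
\end{prop}

\begin{pf}
By Lemma \ref{chain} and Proposition \ref{wells},
$$\chi(\R Z)=2e\cdot\frac{e(4-e^2)}3-e\sum_{l=1}^{2e-1}l(l+1)=\frac{10}3e^2(1-e^2).$$
This is the signature $\frac13ab(5-a^2-b^2)$ of a complete intersection of degrees $a=e$ and $b=2e$.

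Each small component of $\R W$ is covered by $2e$ sheets, which are components of $\R Z$. Each of the $\sum g_l$ boxes of the wells contains another component. Let $p\in\R W$ be a point close to a common zero of $u_1$ and $u_2$, at which no $u_l$ vanishes. It lies on no small component and in the closure of no well of $u_1$. So the point of the first sheet over $p$ belongs to none of the components already found. Hence $b_0(\R Z)\geq2e\pi+\sum g_l+1$.

The canonical bundles of $Z$ and $W$ are $\mathcal O(3e-5)$ and $\mathcal O(e-4)$. Therefore
$$p_g(Z)=h^0(\mathcal O_G(3e-5))-h^0(\mathcal O_G(e-5))=\sum_{l=0}^{2e-1}h^0(\mathcal O_W(e-4+l))=2e\pi+\sum_{l=1}^{2e-1}g_l.$$
We conclude that $b(\R Z)=4b_0(\R Z)-\chi(\R Z)\geq4(p_g(Z)+1)-\sigma(\C Z)=b(\C Z)$. By the Smith-Thom inequality, equality holds throughout.
\end{pf}

Propositions \ref{G}, \ref{W} and \ref{Z}, together with the first assertion of Lemma \ref{chain}, provide all the hypotheses of Proposition \ref{double}. Hence, for small $\epsilon>0$,
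$$X_m=\{g^2-\epsilon K=0\}$$
is a non-singular maximal hypersurface of degree $m=2e$, and it is of type $\chi=\sigma$.

\section{Proof of Theorem \ref{main}}\label{count}

\begin{pf}
It remains to evaluate (\ref{b0}). The hypersurface $G$ is primitive and maximal, so Theorem \ref{RS} gives
$$2\big(b_0(\R G)-1\big)=\frac{e^4}{12}+O(e^3).$$
The set $G^\circ\setminus\R Z$ has at most $b_0(\R Z)+1$ components. We determine the sign of $K$ on the following ones.
\begin{itemize}
\item Over each small component of $\R W$, there are $2e-1$ regions between consecutive sheets. Their signs alternate. This gives $e\pi+O(e^3)=\frac16e^4+O(e^3)$ positive regions.
\item In the box of a well of $u_l$ with odd $l$, there is a region on which $K$ has the sign of $u_lz$. By the definition of the box, this sign is opposite to that of $u_{l-1}$. The region is therefore negative.
\item In the box of a well of $u_l$ with even $l$, there is a region on which $K$ has the sign of $u_l$. By Proposition \ref{wells}, the number of positive regions of this kind is $e\sum P_l+\frac14e^4+O(e^3)$, where the sum runs over $l=2,4,\dots,2e-2$.
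\end{itemize}
We have listed $(2e-1)\pi+\sum g_l$ distinct regions. By Proposition \ref{Z}, at most $\pi+2=O(e^3)$ regions are left out. Thus
$$b_0(\R X_m)=\frac{e^4}2+e\sum_lP_l+O(e^3).$$

Write $c=(2+\theta^3)/48$, with $0\leq\theta\leq1$. In Lemma \ref{curves}, take the variant with $P_l=\frac38l^2+O(l)$ when $8\leq l\leq2\theta e$, and the variant with $P_l=\frac18l^2+O(l)$ otherwise. The sum of the squares of the even numbers up to $n$ is $\frac16n^3+O(n^2)$, so
$$\sum_lP_l=\frac18\cdot\frac{(2e)^3}6+\frac14\cdot\frac{(2\theta e)^3}6+O(e^2)=\frac{1+2\theta^3}6\,e^3+O(e^2).$$
It follows that
$$b_0(\R X_m)=\frac{2+\theta^3}3\,e^4+O(e^3)=c\,m^4+O(m^3).$$
Since $X_m$ is maximal, $2b_0(\R X_m)+2b_1(\R X_m)=m^4+O(m^3)$. This gives the value of $b_1$.
\end{pf}

\end{document}
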